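\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}
\def\bW{\boldsymbol W}\def\bY{\boldsymbol Y}\def\bH{\boldsymbol H}
\def\bM{\boldsymbol M}\def\bG{\boldsymbol G}\def\bK{\boldsymbol K}\def\bT{\boldsymbol T}
\def\bx{\boldsymbol x}\def\by{\boldsymbol y}\def\bz{\boldsymbol z}
\def\bu{\boldsymbol u}\def\bv{\boldsymbol v}\def\bg{\boldsymbol g}
\def\bm{\boldsymbol m}\def\bb{\boldsymbol b}\def\bp{\boldsymbol p}\def\be{\boldsymbol e}
\def\vM{\breve M}\def\vG{\breve G}
\def\WG{\bW^{\mathrm G}}
\def\cF{\mathcal F}\def\cK{\mathcal K}\def\cB{\mathcal B}\def\cS{\mathcal S}
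\def\sh{\mathsf h}\def\sF{\mathsf F}\def\proj{\mathsf P}
\def\GA{G_{\mathsf{AMP}}}
\def\Val{\mathsf{Val}}\def\Def{\mathsf{Def}}\def\Obj{\mathsf{Obj}}\def\Law{\mathsf{Law}}
\def\op{\mathrm{op}}\def\GOE{\mathrm{GOE}}\def\ae{a_{\mathrm e}}
\def\av{\frac1n\sum_{i=1}^n}
\DeclareMathOperator*{\plimsup}{p-lim\,sup}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{Sudakov-Fernique post-AMP beyond Gaussian noise,\\ and the exact curvature of the TAP free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $\mathbb Z_2$-synchronization with Gaussian noise, the TAP free energy is known to be strongly convex, with an unspecified constant, around the late iterates of approximate message passing (AMP). We compute the limit of the smallest Hessian eigenvalue in this region, for the spiked Wigner model with an arbitrary bounded prior. The limit is positive exactly when the fixed point of state evolution is strictly stable. For $\mathbb Z_2$-synchronization it is always the edge of the bulk spectrum. The limit does not depend on the noise law: it holds for i.i.d.\ noise $\xi$ whenever $t^4\P(|\xi|>t)\to0$, and local convexity is false without this condition. Convexity in delocalized directions needs only Lindeberg's condition. The proofs extend Celentano's Sudakov-Fernique post-AMP inequality to non-Gaussian matrices, and show that it is an equality for quadratic objectives.
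\end{abstract}

\section{Introduction}

A common way to analyze an iterative method on a random non-convex objective is to follow it statistically for a bounded number of steps, and then to show that the objective is strongly convex where the method has arrived. The convexity constant controls what happens afterwards. It governs the rate of descent methods and the sensitivity of the local minimizer to the data.

Celentano \cite{Cel24} introduced a general tool for the second step, the Sudakov-Fernique post-AMP inequality. He used it to prove that the TAP free energies of \cite{FMM21} and \cite{AMS22} for $\mathbb Z_2$-synchronization are strongly convex near the AMP iterates. For the first of these free energies, the result is originally due to Celentano, Fan and Mei \cite{CFM23}. The inequality gives a bound in one direction, and the true curvature is not identified. It also rests on Gaussian conditioning and Gaussian comparison, neither of which is available for other noise. Whether such results extend to the stochastic block model was raised in \cite{CFM23}.

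This paper determines the curvature exactly, for all bounded priors, and characterizes the i.i.d.\ noise laws for which local convexity holds.

Sections \ref{sec:background}--\ref{sec:notation} contain background, a summary of the results, related work and notation. Section \ref{sec:SF} states the comparison theorems, and Section \ref{sec:main} the results on the TAP free energy. The curvature is computed in Section \ref{sec:proof}. The comparison theorems and the auxiliary statements are proved in the appendices.

\subsection{Background on the spiked Wigner model and its TAP free energy}
\label{sec:background}

Let $\pi$ be a probability measure on $[-1,1]$ which is not a point mass, and let $\lambda,\gamma_0>0$. We observe
\begin{equation}\label{eq:model}
\bY=\frac\lambda n\bx\bx^\top+\bW,\qquad \by=\gamma_0\bx+\sqrt{\gamma_0}\,\bg^0 .
\end{equation}
The $x_i$ are i.i.d.\ with law $\pi$, the noise matrix $\bW$ is symmetric, and $\bg^0$ is a standard Gaussian vector independent of $(\bx,\bW)$. The case $\pi=\mathrm{Unif}\{\pm1\}$ is $\mathbb Z_2$-synchronization.

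Put $\psi(h,\gamma)=\log\int e^{hx-\gamma x^2/2}\pi(\mathrm dx)$, $\eta=\partial_h\psi$ and $s=\partial_h^2\psi$. If $X\sim\pi$ and $N\sim\mathsf N(0,1)$ are independent, then $\eta(h,\gamma)$ and $s(h,\gamma)$ are the mean and variance of $X$ given $\gamma X+\sqrt\gamma N=h$. Let $I$ be the interior of the convex hull of the support of $\pi$. The map $\eta(\cdot,\gamma):\R\to I$ is an increasing bijection, with inverse $\sh(\cdot,\gamma)$.

A parameter $\chi\in\{0,1\}$ records whether $\by$ serves only as an initialization ($\chi=0$) or also as data ($\chi=1$). State evolution is the recursion
\begin{equation}\label{eq:se}
q_t=\E\big[\eta(\gamma_tX+\sqrt{\gamma_t}N,\gamma_t)^2\big],\qquad \gamma_{t+1}=\lambda^2q_t+\chi\gamma_0 .
\end{equation}
The AMP algorithm starts from $\bz^0=\by$, $\bm^{-1}=0$, and iterates
\begin{equation}\label{eq:amp}
\bm^t=\eta(\bz^t,\gamma_t),\qquad
\bz^{t+1}=\lambda\bY\bm^t+\chi\by-\lambda^2\widehat{\mathsf b}_t\bm^{t-1},\qquad
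\widehat{\mathsf b}_t=\av s(z_i^t,\gamma_t).
\end{equation}
Let $J(m,\gamma)=\sup_h\{hm-\psi(h,\gamma)\}$. For $\bu\in I^n$ let $Q(\bu)=\|\bu\|^2/n$ and $\Gamma(\bu)=\lambda^2Q(\bu)+\chi\gamma_0$. The TAP free energy, written in terms of the means, is
\begin{equation}\label{eq:tap}
\cF(\bu)=-\frac{\lambda}{2n}\bu^\top\bY\bu-\frac\chi n\by^\top\bu+\av J(u_i,\Gamma(\bu))-\frac{\lambda^2}4Q(\bu)^2 ;
\end{equation}
see \cite{LKZ17} for the physics derivation of such functionals. We write $\bH(\bu)=n\nabla^2\cF(\bu)$.

The map $\gamma_t\mapsto\gamma_{t+1}$ is bounded, and its derivative is $\lambda^2\E[s(\gamma_tX+\sqrt{\gamma_t}N,\gamma_t)^2]>0$ \cite{GWSV11}. Hence $(\gamma_t,q_t)$ converges monotonically to a limit $(\gamma_\infty,q_\infty)$. In $\mathbb Z_2$-synchronization, up to additive constants, $\cF$ with $\chi=0$ is the free energy of \cite{FMM21}, and
\[
\cF_{\mathsf{AMS}}(\bu)=\cF(\bu)+\frac{\lambda^2}4\big(Q(\bu)-q_\infty\big)^2
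\]
with $\chi=1$ is that of \cite{AMS22}. The main theorem of \cite{Cel24} concerns these two functions with $\bW\sim\GOE(n)$, assuming $\lambda>1$ and $\gamma_0<\gamma_\infty$ for the first. It states that for some $c>0$, small $\epsilon$ and large $k$, their Hessians are with high probability at least $c/n$ on
\[
\cB_k(\epsilon)=\{\bu\in I^n:\|\bu-\bm^k\|\le\epsilon\sqrt n\}.
\]

\subsection{Overview of results}

\begin{enumerate}
\item We extend the Sudakov-Fernique post-AMP inequality to non-Gaussian matrices. Post-AMP optimization over delocalized vectors is universal (Theorem \ref{thm:transfer}). Over the whole Euclidean ball, the inequality holds with one additional field, which accounts for the large coordinates of the optimizer (Theorem \ref{thm:SF}). For quadratic objectives that field has no effect, and the inequality is an equality (Theorem \ref{thm:exact}).

\item For every bounded prior, we show that $\lambda_{\min}(\bH(\bu))$ converges to an explicit constant $c_*$, uniformly over $\cB_k(\epsilon)$, as $n\to\infty$, then $k\to\infty$, then $\epsilon\to0$ (Theorem \ref{thm:main}). The constant is positive if and only if the state evolution map has slope less than one at $\gamma_\infty$. For both free energies treated in \cite{Cel24},
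\begin{equation}\label{eq:cZ2}
c_*=\lambda^2(1-q_\infty)+\max_{0\le a<1}\Big\{a-\lambda^2\,\E\frac1{\cosh^2(\gamma_\infty+\sqrt{\gamma_\infty}N)-a}\Big\}.
\end{equation}

\item For i.i.d.\ noise, local convexity holds if and only if $t^4\P(|\xi|>t)\to0$, and then with the same constant $c_*$. It also holds for the dense stochastic block model. For sparse block models it can fail (Proposition \ref{prop:fail}), but convexity in delocalized directions persists at every diverging degree.
\end{enumerate}

\subsection{Related literature}

The closest works are \cite{CFM23,Cel24}. From \cite{Cel24} we take the Gaussian post-AMP comparison, which uses Bolthausen's conditioning \cite{Bol14}, and the idea of retaining only the correlation with the last iterate. Our lower bound on the Hessian uses the Lagrangian method of those two papers. They evaluate the dual problem for the $\pm1$ prior, near the zero value of the multiplier for the norm constraint. We evaluate it for general priors and up to the optimal multiplier, and prove a matching bound. Local convexity for general priors in Gaussian linear models was studied in \cite{CFLM23}. Recent sampling algorithms rely on local convexity for Gaussian noise, and extend it along localization or revealing paths \cite{LSS26,Li26,HLY26}.

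Gufler, Schertzer and Schmidt \cite{GSS23} found the bulk spectrum of the TAP Hessian at Bolthausen's iterates in the Sherrington-Kirkpatrick model. They point out that the dependence between the iterates and the disorder is invisible in the bulk but should matter for outliers. For the same reason, results on deformed Wigner matrices such as \cite{CDFF11} do not apply directly here. To our knowledge, the limit \eqref{eq:cZ2} is new even for Gaussian noise.

Universality of state evolution is known in many settings \cite{BLM15,CL21,WZF24,DK26}. It describes averages along the trajectory, whereas we need suprema of functions which depend on the trajectory. We adapt the Lindeberg argument for ground states \cite{CH06,Cha05}. Separating the large and small coordinates of a unit vector is familiar from large deviations for the top eigenvalue \cite{AGH21,CDG23}. Our tail condition is the one that governs the norm and the edge statistics of Wigner matrices \cite{BY88,LY14}. Standard tools (Sudakov-Fernique, contraction, nets, bounded differences) can be found in \cite{Ver18}.

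\subsection{Notation}\label{sec:notation}

We write $\|\cdot\|$ for the Euclidean norm. On $\R^n$ we mostly use the normalized quantities
\[
\langle\bu,\bv\rangle=\av u_iv_i,\qquad |\bv|_p=\Big(\av|v_i|^p\Big)^{1/p}.
\]
For $\bG,\bG'\in\R^{n\times k}$ with rows $g_i,g_i'$, let $\rho(\bG,\bG')=\av\min(1,\|g_i-g'_i\|)$. The bounded-Lipschitz distance between probability measures is $d_{\mathrm{BL}}$. ``With high probability'' means with probability tending to one as $n\to\infty$, and $\plimsup X_n$ is the infimum of those $t$ for which $X_n\le t$ with high probability. The matrix $\WG$ is always $\GOE(n)$, with off-diagonal variance $1/n$. Constants $C$ do not depend on $n$ and may change from line to line.

\section{Sudakov-Fernique post-AMP for Wigner matrices}\label{sec:SF}

\begin{definition}
A symmetric matrix $\bW$ with independent centered entries $(W_{ij})_{i\le j}$ is \emph{Lindeberg} if $\max_{i<j}|n\E W_{ij}^2-1|\to0$, $\max_in\E W_{ii}^2=O(1)$, and
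\[
\frac1n\sum_{i,j}\E\big[W_{ij}^2\mathbf 1\{|W_{ij}|>t\}\big]\to0\qquad\text{for every }t>0.
\]
It is \emph{i.i.d.} if the $\sqrt nW_{ij}$, $i<j$, are copies of a fixed variable $\xi$ of variance one, and the $\sqrt nW_{ii}$ are copies of a fixed variable of finite variance. A Lindeberg matrix is \emph{regular} if either the $\sqrt n|W_{ij}|$ are bounded by a constant, or it is i.i.d.\ and
\begin{equation}\label{eq:tail}
\lim_{t\to\infty}t^4\,\P(|\xi|>t)=0.
\end{equation}
\end{definition}

Every i.i.d.\ matrix is Lindeberg, and the $\GOE$ is regular. We use the weak Bai--Yin theorem \cite{BY88}, \cite[Theorem 5.3]{BS10}: if $\xi$ is centered and satisfies \eqref{eq:tail}, then the symmetric matrix with zero diagonal and independent entries distributed as $\xi/\sqrt n$ has operator norm converging in probability to $2\sqrt{\Var\xi}$. Together with a net argument in the bounded case, this shows that regular matrices have bounded operator norm with high probability.

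\subsection{The general case}

Fix $k\ge1$. Let $w_1,\dots,w_n$ be deterministic side information in a fixed Euclidean space, whose empirical law converges in $W_2$ to the law of a random vector $w$. Given bounded Lipschitz functions $f_t$, consider
\begin{equation}\label{eq:gen}
m^t_i=f_t(w_i,g^1_i,\dots,g^t_i),\qquad \bg^{t+1}=\bW\bm^t-\sum_{j=1}^t\mathsf b_{tj}\bm^{j-1},\qquad t\ge0.
\end{equation}
The associated state evolution is a centered Gaussian sequence $G_1,G_2,\dots$, independent of $w$, with
\[
M_t=f_t(w,G_1,\dots,G_t),\qquad \E[G_{t+1}G_{j+1}]=\E[M_tM_j],\qquad \mathsf b_{tj}=\E[\partial_{G_j}M_t].
\]
Write $\vM=(M_0,\dots,M_{k-1})$ and $\vG=(G_1,\dots,G_k)$. We assume that $\bK=\E[\vM\vM^\top]$ is positive definite. Let $\bM$ and $\bG=\bG(\bW)$ be the matrices with columns $\bm^0,\dots,\bm^{k-1}$ and $\bg^1,\dots,\bg^k$. Put $\omega_i=(w_i,g_i^1,\dots,g_i^k)$ and $\omega=(w,\vG)$.

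\begin{proposition}[State evolution \cite{JM13,BMN20}]\label{prop:se}
If $\bW\sim\GOE(n)$, the empirical law of the $\omega_i$ converges in $W_2$, in probability, to $\Law(\omega)$. This remains true when $f_t=\varphi(w)g^t$ for $t\ge1$, with $\varphi$ bounded and Lipschitz.
\end{proposition}

Our first theorem reduces post-AMP problems over a cube to the Gaussian case.

\begin{theorem}[Transfer]\label{thm:transfer}
Fix $L,A>0$. Let $\cK_n\subset[-L,L]^n$ be nonempty, and let $\Theta_n:\cK_n\times\R^{n\times k}\to[-A,A]$ satisfy $|\Theta_n(\bv;\bG)-\Theta_n(\bv;\bG')|\le A\rho(\bG,\bG')^{1/2}$. Both are deterministic. Define
\[
\Val(\bW)=\sup_{\bv\in\cK_n}\big\{\langle\bv,\bW\bv\rangle+\Theta_n(\bv;\bG(\bW))\big\}.
\]
If $\bW$ is Lindeberg, then $\Val(\bW)-\E\Val(\WG)\to0$ in probability. If moreover the $\sqrt n|W_{ij}|$ are bounded, then for all $\delta,K_0>0$ there are $c,n_0>0$, not depending on $\cK_n$ or $\Theta_n$, such that for $n\ge n_0$,
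\[
\P\big(|\Val(\bW)-\E\Val(\WG)|>\delta,\ \|\bW\|_\op\le K_0\big)\le e^{-cn}.
\]
\end{theorem}

This is not enough for an eigenvalue bound, since an eigenvector may put much of its mass on a few coordinates. Let $\Xi\sim\mathsf N(0,1)$ be independent of $\omega$. For a square integrable $V$ defined jointly with $(\omega,\Xi)$, set, as in \cite{Cel24},
\[
\GA(V)=\vG^\top\bK^{-1}\E[\vM V]+\|\proj^\perp V\|_{L_2}\,\Xi ,
\]
where $\proj^\perp$ projects orthogonally to the span of $M_0,\dots,M_{k-1}$. This variable is Gaussian, is independent of $w$, and satisfies
\begin{equation}\label{eq:GAcov}
\E[\GA(V)^2]=\E[V^2],\qquad \E[\GA(V)\,G_k]=\E[M_{k-1}V].
\end{equation}
In the next two theorems, $U=U(\omega)$ is a bounded Lipschitz function with values in a Euclidean space, and $\Psi$ is a quadratic form on that space.

\begin{theorem}[Sudakov-Fernique post-AMP for regular matrices]\label{thm:SF}
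Let $\bW$ be regular. Let $\theta(v,\omega)$ be continuous, and bounded when $v$ ranges over a bounded set. Suppose that for some $D\in\R$ and $A>0$,
\[
\theta(0,\omega)=0,\qquad\theta(v,\omega)\le Dv^2,\qquad|\theta(v,w,g)-\theta(v,w,g')|\le A\min(1,\|g-g'\|).
\]
Let $\Obj(\bv)=\langle\bv,\bW\bv\rangle+\av\theta(v_i,\omega_i)+\Psi\big(\av U(\omega_i)v_i\big)$. Then
\begin{equation}\label{eq:SF}
\plimsup_{n\to\infty}\sup_{|\bv|_2\le1}\Obj(\bv)\le\sup_{V,B,\tau}\Big\{2\E[(\GA(V)+B)V]+\E\theta(V,\omega)+\Psi(\E[UV])+D\tau^2\Big\}.
\end{equation}
The supremum is over $\tau\ge0$ and variables $V,B$, defined jointly with $(\omega,\Xi)$, such that
\begin{equation}\label{eq:adm}
\E[V^2]+\tau^2\le1,\qquad\E[B\mid\omega,\Xi]=0,\qquad\E[B^2\mid\omega,\Xi]\le\tau^2,\qquad\E|B|^3\le C_3 .
\end{equation}
The constant $C_3$ depends only on the noise law. In particular it does not depend on $k$.
\end{theorem}

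Here $\tau^2$ is the mass of $\bv$ on its few large coordinates, and $B$ is the field which these coordinates exert on the others. This field need not be Gaussian. A quadratic objective, however, sees only its first two moments.

\begin{theorem}[Exactness]\label{thm:exact}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\bW$ be Lindeberg, and let $V=V_0(\omega)+V_1(\omega)\Xi$ with $V_1\ge0$ and $\E[V^2]=1$. For every $\delta>0$, with high probability there is a vector $\bv$ with $|\bv|_2=1$ such that
\[
d_{\mathrm{BL}}\Big(\av\delta_{(v_i,\omega_i)},\Law(V,\omega)\Big)\le\delta,\qquad\langle\bv,\bW\bv\rangle\ge2\E[\GA(V)V]-\delta.
\]
\item[(ii)] Let $\bW$ be regular. Let $d$ be a bounded Lipschitz function whose supremum equals the essential supremum of $d(\omega)$. Then, in probability,
\[
\sup_{|\bv|_2=1}\Big\{\langle\bv,\bW\bv\rangle+\av d(\omega_i)v_i^2+\Psi\Big(\av U(\omega_i)v_i\Big)\Big\}\longrightarrow\sup_{\E[V^2]=1}\cS(V),
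\]
where $\cS(V)=2\E[\GA(V)V]+\E[d(\omega)V^2]+\Psi(\E[UV])$.
\end{enumerate}
\end{theorem}

These three theorems are proved in Appendix \ref{app:SF}.

\subsection{The spiked model}

From now on, saying that the noise in \eqref{eq:model} is Lindeberg or regular refers to its conditional law given $\bx$, along every sequence of signals. We condition on $w_i=(x_i,y_i)$, whose empirical law converges almost surely in $W_2$ to that of $w=(X,\gamma_0X+\sqrt{\gamma_0}G_0)$, with $G_0$ an independent standard Gaussian. Consider \eqref{eq:gen} with
\begin{equation}\label{eq:ideal}
f_0=\eta(y,\gamma_0),\qquad f_t=\eta(\lambda^2q_{t-1}x+\lambda g^t+\chi y,\gamma_t),
\end{equation}
and write $\bar\bm^t$ for its iterates, to distinguish them from those of \eqref{eq:amp}. Define also the function
\begin{equation}\label{eq:h}
h=h(\omega)=\lambda^2q_\infty x+\lambda\sqrt{q_\infty/q_{k-1}}\;g^k+\chi y .
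\end{equation}
For every $k$, the pair $(X,h)$ has the law of $(X,\gamma_\infty X+\sqrt{\gamma_\infty}N)$. When no arguments are shown, $M=\eta(h,\gamma_\infty)$ and $s=s(h,\gamma_\infty)$. Our standing assumption is
\begin{equation}\label{eq:standing}
\gamma_\infty>0,\qquad\lambda^2\E[s^2]\le1 .
\end{equation}
The first condition says that AMP reaches an informative point, and is automatic if $\chi=1$. The second says that the slope of the state evolution map at $\gamma_\infty$ is at most one. It is automatic unless $\chi=0$ and $\gamma_0$ is itself a fixed point.

\begin{proposition}\label{prop:spiked}
Let $\bW$ be Lindeberg and assume \eqref{eq:standing}. For each $k$, the matrix $\bK$ of \eqref{eq:ideal} is positive definite, the empirical law of the $\omega_i$ converges weakly in probability to $\Law(\omega)$, and $|\bm^k-\bar\bm^k|_2\to0$ in probability. Moreover, $\|M_k-M\|_{L_2}$ and $\|M_{k-1}-M\|_{L_2}$ tend to zero as $k\to\infty$.
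\end{proposition}

The proof is in Appendix \ref{app:spiked}.

\section{The exact curvature of the TAP free energy}\label{sec:main}

Primes denote derivatives in $h$. Define
\[
\kappa=s'/s,\qquad\nu=s''+2s^2-\kappa^2s .
\]
Since $s'$ and $s''$ are the third and fourth cumulants of a law on $[-1,1]$ with variance $s$, we have $|s'|\le2s$ and $|s''|\le4s$. So $\kappa$ and $\nu$ are bounded, and $\kappa$ is Lipschitz in $h$. Let $s_{\max}=\sup_hs(h,\gamma_\infty)$. For $0\le a<1/s_{\max}$ put
\begin{gather*}
r=\frac s{1-as},\qquad e(a)=a+\lambda^2\E[s-r],\\
\Delta=1-\lambda^2\E[rs],\qquad P=\E[(r'-\kappa r)M],\qquad R=\E[\nu+r''-2(\kappa r)'+\kappa^2r],\\
\Phi(a)=\lambda^4R-2\lambda^2+\lambda^2\Delta-\frac{(\Delta-\lambda^2P)^2}{\E[rM^2]} .
\end{gather*}
The function $s$ is smooth and vanishes at $\pm\infty$, so it attains its maximum. As $h$ has a positive density, $\E[r^2]$ increases to infinity when $a\uparrow1/s_{\max}$. By \eqref{eq:standing}, there is a unique $\ae\in[0,1/s_{\max})$ at which $\lambda^2\E[r^2]=1$. On $[0,\ae]$ we have $\Delta\ge0$. Since $\frac{\mathrm d}{\mathrm da}e(a)=1-\lambda^2\E[r^2]$, the function $e$ increases strictly on this interval, from $e(0)=0$ to its maximum. At $a=0$ we have $P=0$ and $R=2\E[s^2]$, so
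\begin{equation}\label{eq:Phi0}
\Phi(0)=-\lambda^2\Delta-\Delta^2/\E[sM^2]\le0,\qquad \Delta=1-\lambda^2\E[s^2].
\end{equation}
We may therefore define
\[
a_*=\max\{a\in[0,\ae]:\Phi(a)\le0\},\qquad c_*=e(a_*).
\]
By \eqref{eq:Phi0} and continuity, \emph{$c_*>0$ if $\lambda^2\E[s^2]<1$, and $c_*=0$ if $\lambda^2\E[s^2]=1$.}

\begin{theorem}[Exact local curvature]\label{thm:main}
Consider the model \eqref{eq:model} and assume \eqref{eq:standing}.
\begin{enumerate}
\item[(i)] If $\bW$ is regular, then
\[
\lim_{\epsilon\to0}\ \limsup_{k\to\infty}\ \plimsup_{n\to\infty}\ \sup_{\bu\in\cB_k(\epsilon)}\big|\lambda_{\min}(\bH(\bu))-c_*\big|=0.
\]
\item[(ii)] If $\bW$ is regular and $c_*>0$, then for all small $\epsilon$ and all $k\ge k_0(\epsilon)$, with high probability $\cF$ has exactly one stationary point in $\cB_k(\epsilon)$.
\item[(iii)] If $\bW$ is only Lindeberg, then for every $c<c_*$, all small $\epsilon$ and all $k\ge k_0(\epsilon)$,
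\[
\inf_{\bu\in\cB_k(\epsilon)}\ \inf_{\bv\in[-1,1]^n}\big\{\langle\bv,\bH(\bu)\bv\rangle-c|\bv|_2^2\big\}\to0\quad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

Part (iii) applies to $\bv=(\bu-\bu')/2$. When $c_*>0$, it shows that all stationary points in $\cB_k(\epsilon)$ lie within distance $o(\sqrt n)$ of one another.

The number $e(\ae)$ is the left edge of the free convolution of $\Law(1/s+\lambda^2\E s)$ with the semicircle law of variance $\lambda^2$. Thus $a_*<\ae$ means that the Hessian has an eigenvalue below this edge. For the $\pm1$ prior that never happens.

\begin{corollary}[$\mathbb Z_2$-synchronization]\label{cor:Z2}
Let $\pi=\mathrm{Unif}\{\pm1\}$ and $\gamma_0>0$. Suppose that $\chi=0$ and $\lambda>1$, or that $\chi=1$ and $\lambda>0$. Then \eqref{eq:standing} holds, $a_*=\ae$, and $c_*$ is the positive number \eqref{eq:cZ2}. When $\chi=1$, Theorem \ref{thm:main} also holds for $\cF_{\mathsf{AMS}}$, with the same constant.
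\end{corollary}

In the two-community block model, the signal is in $\{\pm1\}^n$, and the adjacency entries $A_{ij}$ are independent Bernoulli variables with means $p_n+\lambda x_ix_j\sqrt{p_n(1-p_n)/n}$. Assume $p_n\le1/2$ and $np_n\to\infty$. Setting $Y_{ij}=(A_{ij}-p_n)/\sqrt{np_n(1-p_n)}$ and $Y_{ii}=\lambda/n$ gives \eqref{eq:model} with Lindeberg noise, which is regular if $p_n$ is bounded below. The next result shows that the distinction between parts (i) and (iii) is necessary.

\begin{proposition}[Failure of local convexity]\label{prop:fail}
\leavevmode
\begin{enumerate}
\item[(i)] If $\bW$ is i.i.d.\ and \eqref{eq:tail} fails, then for all $\epsilon,k,C>0$,
\[
\limsup_{n\to\infty}\P\Big(\inf_{\bu\in\cB_k(\epsilon)}\lambda_{\min}(\bH(\bu))<-C\Big)>0.
\]
\item[(ii)] In the block model, suppose that $p_n\to0$ and $\lambda\ge2$, or that $np_n=n^{o(1)}$ and $\lambda>1$. Then for all $\epsilon>0$ and all large $k$, with high probability $\cF$ is not convex on $\cB_k(\epsilon)$.
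\end{enumerate}
\end{proposition}

\begin{remark}
All parameters are fixed as $n\to\infty$, and we do not determine the largest radius of convexity. For sparse block models outside the two regimes of Proposition \ref{prop:fail}(ii), we do not decide whether convexity holds in all directions. Section \ref{sec:SF} assumes bounded AMP nonlinearities, which the Gaussian inequality of \cite{Cel24} does not require.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Here we prove part (i) and Corollary \ref{cor:Z2}. Parts (ii) and (iii), and Proposition \ref{prop:fail}, are proved in Appendix \ref{app:aux}. In this section, $o(1)$ denotes an error which vanishes, uniformly over $\bu\in\cB_k(\epsilon)$ and $|\bv|_2\le1$, in the iterated limit of Theorem \ref{thm:main}(i). Deterministic errors which vanish as $k\to\infty$ are written $o_k(1)$.

\subsection{Reduction to a post-AMP quadratic form}

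Under the tilted law $\propto e^{hx-\gamma x^2/2}\pi(\mathrm dx)$ with mean $m$, we have $\Cov(x,x^2)=s(2m+\kappa)$ and $\Var(x^2)-\Cov(x,x^2)^2/s=\nu$. Implicit differentiation then gives
\[
\partial_mJ=\sh,\qquad\partial_\gamma J=\frac{m^2+s}2,\qquad\partial_m^2J=\frac1s,\qquad\partial_m\partial_\gamma J=m+\frac\kappa2,\qquad\partial_\gamma^2J=-\frac\nu4,
\]
with $s,\kappa,\nu$ evaluated at $(\sh(m,\gamma),\gamma)$. Let $\sigma_i,\kappa_i,\nu_i$ be their values for $m=u_i$ and $\gamma=\Gamma(\bu)$, and let bars denote averages over $i$. By the chain rule,
\begin{align}
n\nabla\cF(\bu)&=\sh(\bu,\Gamma(\bu))-\lambda\bY\bu-\chi\by+\lambda^2\bar\sigma\bu,\label{eq:grad}\\
\bH(\bu)&=\diag(1/\sigma_i)-\lambda\bY+\lambda^2\bar\sigma\,\mathbf I+\frac{\lambda^2}n(\boldsymbol\kappa\bu^\top+\bu\boldsymbol\kappa^\top)+\frac{2\lambda^2-\lambda^4\bar\nu}n\bu\bu^\top.\label{eq:hess}
\end{align}

Write $h_i=h(\omega_i)$, and omit the argument $\gamma_\infty$. By Proposition \ref{prop:spiked}, $\av(u_i-\eta(h_i))^2=o(1)$ and $\Gamma(\bu)=\gamma_\infty+o(1)$. The limiting empirical law of the $h_i$ does not depend on $k$, and $\sh$ is continuous. Hence $\sh(u_i,\Gamma(\bu))=h_i+o(1)$ for all but an $o(1)$ fraction of the indices. Also, changing $\gamma$ to $\gamma'$ at fixed $h$ multiplies the tilted density, and hence its variance, by at most $e^{|\gamma-\gamma'|/2}$. Therefore
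\begin{equation}\label{eq:sigma}
\av|\sigma_i-s(h_i)|=o(1),\qquad\max_i\sigma_i\le s_{\max}+o(1),
\end{equation}
and the first estimate holds for $\kappa_i$ and $\nu_i$ as well. Substituting in \eqref{eq:hess} gives
\begin{equation}\label{eq:form}
-\langle\bv,\bH(\bu)\bv\rangle=\lambda\langle\bv,\bW\bv\rangle-\av\frac{v_i^2}{\sigma_i}-\lambda^2\E[s]\,|\bv|_2^2+\Psi\Big(\av U(\omega_i)v_i\Big)+o(1),
\end{equation}
where $U=(M,X-M,\kappa)$ and
\[
\Psi(\alpha,\beta,\zeta)=\lambda^2(\alpha+\beta)^2-2\lambda^2\alpha\zeta+(\lambda^4\E\nu-2\lambda^2)\alpha^2 .
\]

\subsection{An identity at the state evolution fixed point}

Both bounds come from one computation. For $a\in[0,\ae]$ and $\alpha,\beta\in\R$, define
\begin{gather*}
\mu_1=\frac{\alpha(\Delta-\lambda^2P)}{\E[rM^2]},\qquad\mu_2=\lambda^2\alpha+\frac\beta{\E[rs]},\qquad\ell=\mu_1M+\mu_2(X-M)-\lambda^2\alpha\kappa,\\
\Omega=\lambda^2(\alpha+\beta)^2+(\lambda^4\E\nu-2\lambda^2)\alpha^2-2\mu_1\alpha-2\mu_2\beta .
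\end{gather*}
If $\E[MV]=\alpha$ and $\E[(X-M)V]=\beta$, then by construction
\begin{equation}\label{eq:lin}
\Psi(\E[UV])=2\E[\ell V]+\Omega .
\end{equation}

\begin{lemma}\label{lem:id}
Let $(Z,h-\gamma_\infty X)$ be centered Gaussian and independent of $X$, with $\Cov(Z,h)=\lambda\alpha$. Then $V_*=r(\lambda Z+\ell)$ satisfies $\E[MV_*]=\alpha$ and $\E[(X-M)V_*]=\beta$. Moreover,
\begin{equation}\label{eq:id}
\E[r(\lambda Z+\ell)^2]+\Omega=\lambda^2\E[r]\,\E[Z^2]+\Phi(a)\,\alpha^2-\frac{\Delta}{\E[rs]}\,\beta^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $M'=s$, $\E[X-M\mid h]=0$ and $\E[(X-M)^2\mid h]=s$. Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\E[Z\varphi(h,X)]=\Cov(Z,h)\,\E[\partial_h\varphi],\qquad\E[Z^2r]=\E[Z^2]\,\E[r]+\Cov(Z,h)^2\,\E[r''].
\end{equation}
It follows that
\begin{align*}
\E[MV_*]&=\lambda^2\alpha(P+\E[rs])+\mu_1\E[rM^2]=\alpha,\\
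\E[(X-M)V_*]&=(\mu_2-\lambda^2\alpha)\E[rs]=\beta,\\
\E[\kappa V_*]&=\lambda^2\alpha\,\E[(\kappa r)'-\kappa^2r]+\mu_1\E[\kappa rM],\\
\lambda\E[ZV_*]&=\lambda^2\E[r]\E[Z^2]+\lambda^4\alpha^2\E[r''-(\kappa r)']+\lambda^2\alpha\big(\mu_1\E[r'M+rs]-\mu_2\E[rs]\big).
\end{align*}
Now $\E[r(\lambda Z+\ell)^2]=\lambda\E[ZV_*]+\mu_1\alpha+\mu_2\beta-\lambda^2\alpha\E[\kappa V_*]$. So the left side of \eqref{eq:id} equals
\[
\lambda^2\E[r]\E[Z^2]+(\lambda^4R-2\lambda^2)\alpha^2-\mu_1\alpha(\Delta-\lambda^2P)+\lambda^2(\alpha+\beta)^2-\frac{(\beta+\lambda^2\alpha\E[rs])^2}{\E[rs]} .
\]
The last two terms sum to $\lambda^2\Delta\alpha^2-\Delta\beta^2/\E[rs]$, which proves \eqref{eq:id}.
\end{proof}

\subsection{The lower bound}

Take $a=a_*$, so that $\Phi(a)\le0$ and $c_*-\lambda^2\E s=a-\lambda^2\E r$. Fix $s_+>s_{\max}$ with $as_+<1$. For $A>0$ let
\[
\theta(v,\omega)=\sup_{0<\sigma\le s_+}\Big\{-\Big(\frac1\sigma-a\Big)v^2-A|\sigma-s(h)|\Big\}-\lambda^2\E[r]\,v^2 .
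\]
The supremum is a monotone, convex and lower semicontinuous function of $v^2$, hence continuous, and it is $A$-Lipschitz in $s(h)$. So $\theta$ satisfies the hypotheses of Theorem \ref{thm:SF} with $D=-\lambda^2\E r$. By \eqref{eq:sigma} and \eqref{eq:form}, for fixed $A$,
\[
c_*|\bv|_2^2-\langle\bv,\bH(\bu)\bv\rangle\le\lambda\langle\bv,\bW\bv\rangle+\av\theta(v_i,\omega_i)+\Psi\Big(\av U(\omega_i)v_i\Big)+o(1).
\]
The main terms on the right no longer involve $\bu$. Apply Theorem \ref{thm:SF} after dividing by $\lambda$. It remains to bound
\[
\mathcal J=2\lambda\E[(Z+B)V]+\E\theta(V,\omega)+\Psi(\E[UV])-\lambda^2\E[r]\tau^2,\qquad Z=\GA(V),
\]
uniformly over $(V,B,\tau)$ satisfying \eqref{eq:adm}.

Set $\alpha=\E[MV]$, $\beta=\E[(X-M)V]$ and $\Upsilon=\lambda Z+\lambda B+\ell$. Then $\E|\Upsilon|^3\le C$, with $C$ independent of $k$ and $A$. The map $\sigma\mapsto\sigma/(1-a\sigma)$ is Lipschitz on $(0,s_+]$. Maximizing over $v$ first,
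\[
2\Upsilon v+\theta(v,\omega)+\lambda^2\E[r]v^2\le\sup_{0<\sigma\le s_+}\Big\{\frac{\sigma\Upsilon^2}{1-a\sigma}-A|\sigma-s|\Big\}\le r\Upsilon^2+s_+(C\Upsilon^2-A)_+ .
\]
The last term has expectation at most $CA^{-1/2}$. By \eqref{eq:adm}, $\E[r\Upsilon^2]\le\E[r(\lambda Z+\ell)^2]+\lambda^2\E[r]\tau^2$. Together with \eqref{eq:lin}, this gives
\[
\mathcal J\le\E[r(\lambda Z+\ell)^2]+\Omega-\lambda^2\E[r]\,\E[V^2]+CA^{-1/2}.
\]
The field $B$ has dropped out. By \eqref{eq:GAcov}, \eqref{eq:h} and Proposition \ref{prop:spiked}, $\E[Z^2]=\E[V^2]$ and
\[
\Cov(Z,h)=\lambda\sqrt{q_\infty/q_{k-1}}\;\E[M_{k-1}V]=\lambda\alpha+o_k(1),
\]
uniformly in $V$. By \eqref{eq:ibp}, the identity \eqref{eq:id} therefore holds up to $o_k(1)$. Since $\Phi(a)\le0$ and $\Delta\ge0$, we obtain $\mathcal J\le CA^{-1/2}+o_k(1)$. Letting $A\to\infty$ after the other limits proves $\lambda_{\min}(\bH(\bu))\ge c_*-o(1)$.

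\subsection{A matching test vector}\label{sec:upper}

Keep $a=a_*$. In Lemma \ref{lem:id} take $\beta=0$ and
\[
Z=\frac{\alpha}{\sqrt{q_\infty}}\frac{G_k}{\sqrt{q_{k-1}}}+\sqrt{1-\frac{\alpha^2}{q_\infty}}\;\Xi,\qquad0\le\alpha\le\sqrt{q_\infty}.
\]
Then $\E[Z^2]=1$ and $\Cov(Z,h)=\lambda\alpha$. We claim that $\alpha$ can be chosen, independently of $k$, so that $\E[V_*^2]=1$ and $\Phi(a_*)\alpha^2=0$.

If $a_*=\ae$, take $\alpha=0$, so that $\E[V_*^2]=\lambda^2\E[r^2]=1$. If $a_*<\ae$, then $\Phi(a_*)=0$. In this case $\E[V_*^2]<1$ at $\alpha=0$. At $\alpha=\sqrt{q_\infty}$, Cauchy-Schwarz gives $\E[V_*^2]\ge\E[MV_*]^2/q_\infty=1$. The claim follows by continuity. Using $1/s=1/r+a$, \eqref{eq:lin} and \eqref{eq:id}, we get
\begin{equation}\label{eq:attain}
2\lambda\E[ZV_*]-\E[V_*^2/s]-\lambda^2\E s+\Psi(\E[UV_*])=\E[r(\lambda Z+\ell)^2]+\Omega-a-\lambda^2\E s=-c_* .
\end{equation}

To use Theorem \ref{thm:exact}, we need $Z$ to be close to $\GA(V_*)$. This constrains its correlations with all $k$ iterates, and we arrange it by a fixed point argument. Orthonormalize $M_{k-1},M_{k-2},\dots,M_0$, in this order, to get $\widehat M_1,\dots,\widehat M_k$. The same linear combinations of $G_k,\dots,G_1$ are independent standard Gaussians $\widehat G_1,\dots,\widehat G_k$. For $z$ in the unit ball of $\R^k$ put
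\[
Z_z=\sum_{j=1}^kz_j\widehat G_j+\sqrt{1-\|z\|^2}\;\Xi .
\]
Let $\mathcal D=\{z:\|z\|\le1,\ z_1=\alpha/\sqrt{q_\infty}\}$. For $z\in\mathcal D$, the triple $(X,h,Z_z)$ has the law of $(X,h,Z)$. So $V_z=r(\lambda Z_z+\ell)$ has norm one and satisfies \eqref{eq:attain} with $Z_z$ in place of $Z$. Also $\GA(V_z)=Z_{T(z)}$, where $T(z)_j=\E[\widehat M_jV_z]$.

The map $T$ is continuous and takes values in the unit ball. By Proposition \ref{prop:spiked}, $T(z)_1=\alpha/\sqrt{q_\infty}+o_k(1)$ uniformly in $z$, so $T(z)$ is within $o_k(1)$ of $\mathcal D$. Apply Brouwer's theorem to $T$ followed by the projection onto $\mathcal D$. The resulting fixed point $z$ has $\|T(z)-z\|=o_k(1)$. Thus $V=V_z$ satisfies $\|\GA(V)-Z_z\|_{L_2}=o_k(1)$.

This $V$ has the form required in Theorem \ref{thm:exact}(i), and the law of $(V,X,h)$ does not depend on $k$. Let $\bv$ be the vector given by that theorem, with $\delta\to0$ sufficiently slowly as $n\to\infty$. Fix $L$ with $\P(|V|=L)=0$. Given $\bu\in\cB_k(\epsilon)$, set
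\[
\widehat v_i=v_i\,\mathbf 1\big\{|v_i|\le L,\ |h_i|\le L,\ 1/\sigma_i\le1/s(h_i)+1/L\big\}.
\]
By \eqref{eq:sigma}, the third condition removes only an $o(1)$ fraction of the indices which satisfy the first two. Let $E_L=\{|V|\le L,|h|\le L\}$. Then
\begin{gather*}
|\bv-\widehat\bv|_2^2=1-\E[V^2\mathbf 1_{E_L}]+o(1),\qquad\av U(\omega_i)\widehat v_i=\E[UV\mathbf 1_{E_L}]+o(1),\\
\av\frac{\widehat v_i^2}{\sigma_i}\le\E[V^2/s]+\frac1L+o(1).
\end{gather*}
Insert $\widehat\bv$ in \eqref{eq:form}, and use \eqref{eq:attain} and the bound on $\|\bW\|_\op$. Letting $L\to\infty$ after the other limits gives $\lambda_{\min}(\bH(\bu))\le c_*+o(1)$. This proves Theorem \ref{thm:main}(i). \qed

\subsection{Analysis of $\Phi$ in $\mathbb Z_2$-synchronization}

We prove Corollary \ref{cor:Z2}. Now $M=\tanh h$, $s=1-M^2$, $\kappa=-2M$ and $\nu=0$. If $\chi=0$, the state evolution map has slope $\lambda^2>1$ at zero, so $\gamma_\infty>0$. As in \cite{CFM23,Cel24}, comparison with the best linear estimator gives $1-q_\infty<1/(1+\gamma_\infty)\le1/(1+\lambda^2q_\infty)$. Hence
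\begin{equation}\label{eq:Z2stable}
\lambda^2\E[s^2]\le\lambda^2(1-q_\infty)<1 .
\end{equation}

It remains to show $\Phi(\ae)\le0$. Let $a=\ae$ and $b=1/(1-as)\ge1$, so that $r=sb$ and $b-1=asb$. Differentiating,
\[
r'=-2Msb^2,\qquad r''=-2r^2+4M^2sb^2+8aM^2s^2b^3,\qquad(\kappa r)'=-2rs+4M^2sb^2 .
\]
Consequently
\[
R=\E\big[-2r^2+4rs+8aM^2s^2b^3-4M^2sb(b-1)\big].
\]
Since $\lambda^2\E[r^2]=1$, we have $\Delta=\lambda^2\E[r(r-s)]=\lambda^2a\,\E[s^3b^2]$. Dropping nonpositive terms,
\[
\Phi(\ae)\le-3\lambda^2\Delta+8\lambda^4a\,\E[M^2s^2b^3]=\lambda^4a\big(8\E[M^2s^2b^3]-3\E[s^3b^2]\big).
\]
The density of $h$ is proportional to $\cosh(h)e^{-h^2/(2\gamma_\infty)}$. Integrating by parts and using $Mh\ge0$,
\[
\E[s^3b^2]-4\E[M^2s^2b^3]=\E[(Mr^2)']=\E\big[Mr^2(h/\gamma_\infty-M)\big]\ge-\E[M^2s^2b^3].
\]
So $\E[s^3b^2]\ge3\E[M^2s^2b^3]$, and $\Phi(\ae)\le0$. Thus $c_*=\max_ae(a)$, which is \eqref{eq:cZ2}.

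Finally,
\[
n\nabla^2\cF_{\mathsf{AMS}}(\bu)=\bH(\bu)+\frac{2\lambda^2}n\bu\bu^\top+\lambda^2(Q(\bu)-q_\infty)\mathbf I .
\]
The second term is positive semidefinite and the third is $o(1)$, so the lower bounds carry over. The test vector of Section \ref{sec:upper} has $\alpha=0$ and is thus asymptotically orthogonal to $\bu$, so the upper bound carries over too. The rescaled gradients differ by $\lambda^2(Q(\bu)-q_\infty)\bu$, which does not affect the proof of part (ii). \qed

\appendix

\section{Proofs of the comparison theorems}\label{app:SF}

\subsection{Proof of Theorem \ref{thm:transfer}}

We avoid differentiating the AMP iterates in $\bW$. Instead we make the trajectory an optimization variable, and penalize violations of the AMP equations.

\paragraph{A weak norm bound.}
Let $\mathsf n(\bW)=\sup_{|\bv|_2\le1}|\bW\bv|_1\le\|\bW\|_\op$. We claim that $\E\,\mathsf n(\bW)\le C$ for Lindeberg matrices. It suffices to treat each triangular part of $\bW$, whose rows $X_i$ are independent. By symmetrization and contraction, with independent signs $\varepsilon_i$,
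\[
\E\sup_{|\bv|_2\le1}\av|X_i^\top\bv|\le\sup_{|\bv|_2\le1}\av\E|X_i^\top\bv|+\frac2{\sqrt n}\,\E\Big\|\sum_i\varepsilon_iX_i\Big\|.
\]
Both terms are bounded, since all entries have variance $O(1/n)$.

\paragraph{Stability of the AMP equations.}
For any $\widehat\bG\in\R^{n\times k}$, let $\widehat m_i^t=f_t(w_i,\widehat g_i^1,\dots,\widehat g_i^t)$. With $\phi(x)=x^2/(1+x^2)$, define
\[
\Def(\widehat\bG;\bW)=\sum_{t=0}^{k-1}\av\phi\Big(\widehat g_i^{t+1}-(\bW\widehat\bm^t)_i+\sum_{j=1}^t\mathsf b_{tj}\widehat m_i^{j-1}\Big).
\]
Suppose $\mathsf n(\bW)\le K_0$, where we may assume $K_0\ge3$. Let $\rho_t$ be the $\rho$-distance between the first $t$ columns of $\widehat\bG$ and of $\bG(\bW)$. As $f_t$ is bounded and Lipschitz, both $|\widehat\bm^t-\bm^t|_2$ and $|\bW(\widehat\bm^t-\bm^t)|_1$ are at most $C\rho_t^{1/2}$. We have $\phi(x)\le\min(1,|x|)\le\sqrt{2\phi(x)}$. The first inequality bounds $\Def$, and the second gives $\rho_{t+1}\le C\Def^{1/2}+C\rho_t^{1/2}$, with $\rho_0=0$. Hence
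\begin{equation}\label{eq:stab}
\Def(\widehat\bG;\bW)\le C\rho(\widehat\bG,\bG(\bW))^{1/2},\qquad\rho(\widehat\bG,\bG(\bW))\le C\,\Def(\widehat\bG;\bW)^{2^{-k}}.
\end{equation}

\paragraph{Discretization.}
Still assuming $\mathsf n(\bW)\le K_0$, we have $|\bg^t|_1\le C$. So for each $\delta'>0$ there is a finite set $\mathcal G\subset\R$, not depending on $n$ or $\bW$, such that $\bG(\bW)$ is within $\rho$-distance $\delta'$ of $\mathcal G^{n\times k}$. Partition $[-L,L]^n$ into at most $e^{Cn}$ cubes of side at most $\delta'$. For each cube $\mathcal Q$ meeting $\cK_n$, fix $\bv_{\mathcal Q}\in\mathcal Q$. For $\widehat\bG\in\mathcal G^{n\times k}$ put
\[
\mathcal H(\mathcal Q,\widehat\bG)=\langle\bv_{\mathcal Q},\bW\bv_{\mathcal Q}\rangle+\sup_{\bv\in\mathcal Q\cap\cK_n}\Theta_n(\bv;\widehat\bG)-A'\,\Def(\widehat\bG;\bW).
\]
Fix $\delta>0$. By the second bound in \eqref{eq:stab}, we can choose $A'$ so that $A\rho(\widehat\bG,\bG(\bW))^{1/2}-A'\Def\le\delta$ for every $\widehat\bG$. The quadratic term varies by at most $2LK_0\delta'$ on each cube. By the first bound in \eqref{eq:stab}, we can then choose $\delta'$ so that $|\max\mathcal H-\Val(\bW)|\le2\delta$. There are at most $e^{Cn}$ pairs $(\mathcal Q,\widehat\bG)$. So for a large constant $\beta$, the function
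\[
\sF(\bW)=\frac1{\beta n}\log\sum_{\mathcal Q,\widehat\bG}e^{\beta n\mathcal H(\mathcal Q,\widehat\bG)}
\]
satisfies $|\sF(\bW)-\Val(\bW)|\le3\delta$ whenever $\mathsf n(\bW)\le K_0$. Both functions are bounded in absolute value by $C(1+\|\bW\|_\op)$. Therefore $|\E\sF(\WG)-\E\Val(\WG)|\le4\delta$ for large $n$.

\paragraph{Replacement and concentration.}
An entry $W_{ij}=W_{ji}$ appears in only two rows of the sum defining $\Def$. So the first three derivatives of $n\mathcal H$ in this entry are bounded by $C$ everywhere, and those of $\sF$ by $C/n$. Replacing the entries one at a time and expanding to second order,
\[
|\E\sF(\bW)-\E\sF(\WG)|\le\frac Cn\sum_{i\le j}\Big(\big|\E W_{ij}^2-\E(W^{\mathrm G}_{ij})^2\big|+\E\min(W_{ij}^2,|W_{ij}|^3)+n^{-3/2}\Big)\to0 .
\]
The Efron--Stein inequality gives $\Var\sF(\bW)\le C/n$. Since $\P(\mathsf n(\bW)>K_0)\le\E\,\mathsf n(\bW)/K_0$, and $\delta,K_0$ are arbitrary, the first claim follows.

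If the $\sqrt n|W_{ij}|$ are bounded, each entry changes $\sF$ by at most $Cn^{-3/2}$. McDiarmid's inequality then gives $\P(|\sF-\E\sF|>\delta)\le2e^{-cn}$. None of the constants depends on $\cK_n$ or $\Theta_n$, which proves the second claim. \qed

\subsection{Gaussian conditioning}

The next lemma is from \cite[Appendix A]{Cel24}. We recall the proof because we allow general side information. Let $\bT=\bG(\bM^\top\bM)^{-1}\bM^\top$, and let $\proj_{\bM}^\perp$ project orthogonally to the columns of $\bM$.

\begin{lemma}\label{lem:cond}
Let $\bW\sim\GOE(n)$. On an enlarged probability space,
\[
\bW=\bT+\bT^\top+\proj_{\bM}^\perp\widetilde\bW\proj_{\bM}^\perp+\boldsymbol E ,
\]
where $\widetilde\bW\sim\GOE(n)$ is independent of $\bG$, the matrix $\boldsymbol E$ is a function of $\bG$, and $\|\boldsymbol E\|_\op\to0$ in probability.
\end{lemma}

\begin{proof}
Conditioning on $\bG$ amounts to the linear constraint $\bW\bM=\bG+\bM\boldsymbol B$, where $B_{jt}=\mathsf b_{t-1,j}\mathbf 1\{j<t\}$. This constraint determines $\bW-\proj_{\bM}^\perp\bW\proj_{\bM}^\perp$ and leaves the law of the remaining block unchanged. By Proposition \ref{prop:se} and Gaussian integration by parts, $\bM^\top\bM/n\to\bK$ and $\bG^\top\bM/n\to\bK\boldsymbol B$. Hence $\boldsymbol E\bM=\bM\big(\boldsymbol B-(\bM^\top\bM)^{-1}\bG^\top\bM\big)$ has norm $o(\sqrt n)$ in probability. Since $\boldsymbol E$ is symmetric and $\proj_{\bM}^\perp\boldsymbol E\proj_{\bM}^\perp=0$, the claim follows.
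\end{proof}

\subsection{Proof of Theorem \ref{thm:SF}}

Let $\Lambda$ denote the right side of \eqref{eq:SF}.

\paragraph{Step 1: bounded entries.}
In the i.i.d.\ case, form $\bW^{(T)}$ by deleting the diagonal and replacing $\xi$ with the standardized version of $\xi\mathbf 1\{|\xi|\le T\}$. We have $\max_i|W_{ii}|\to0$ in probability. The weak Bai--Yin theorem, applied to the difference, shows that $\plimsup\|\bW-\bW^{(T)}\|_\op\to0$ as $T\to\infty$. Also $\Def(\bG(\bW);\bW^{(T)})\le C\|\bW-\bW^{(T)}\|_\op$. By \eqref{eq:stab}, replacing $\bW$ with $\bW^{(T)}$ changes $\Obj$, uniformly on the unit ball, by an amount whose $\plimsup$ vanishes as $T\to\infty$. Condition \eqref{eq:tail} implies $\E|\xi|^3<\infty$, so the third moments are bounded uniformly in large $T$.

We may thus assume that the $\sqrt n|W_{ij}|$ are bounded, provided $C_3$ depends only on a bound for their third moments. Let $\bW'$ be an independent copy of $\bW$. Hoeffding's inequality and a net argument give a constant $K_0$ such that, for each fixed $\epsilon\in(0,1)$, with high probability
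\begin{equation}\label{eq:norms}
\|\bW\|_\op,\ \|\bW'\|_\op\le K_0,\qquad\max_{|S|\le\epsilon n}\|\bW_{S,S}\|_\op\le K_0\sqrt{\epsilon\log(e/\epsilon)} .
\end{equation}

\paragraph{Step 2: a fixed localized part.}
Fix $L$, a set $S\subset[n]$, and a vector $\bp$ supported on $S$ with $|\bp|_2\le1$. Let $b_i=(\bW\bp)_i\mathbf 1\{i\notin S\}$. These variables are independent, centered and uniformly sub-Gaussian. Their variances are at most $|\bp|_2^2\max_{i<j}n\E W_{ij}^2$, and $\E|b_i|^3\le C_3$ by Rosenthal's inequality. Let $\Val_{S,\bp}$ be the functional of Theorem \ref{thm:transfer} for
\begin{gather*}
\cK_n=\{\bv\in[-L,L]^n:|\bv|_2^2+|\bp|_2^2\le1\},\\
\Theta_n(\bv;\bG)=2\langle\bb,\bv\rangle+\av\theta(v_i,\omega_i)+\Psi\Big(\av U(\omega_i)v_i\Big)+D|\bp|_2^2 .
\end{gather*}
Take $\WG$ independent of $\bb$. We claim that
\begin{equation}\label{eq:gauss}
\limsup_{n\to\infty}\ \sup_{S,\bp}\ \E\Val_{S,\bp}(\WG)\le\Lambda .
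\end{equation}

Apply Lemma \ref{lem:cond} to $\WG$. Since $\Val_{S,\bp}(\WG)$ is bounded in $L_2$, we may restrict to an event, determined by $\bG$, on which $\|\bT\|_\op\le2$ and $\|\boldsymbol E\|_\op\to0$. Let $\boldsymbol\Xi$ be an independent standard Gaussian vector. The process $\langle\bv,\widetilde\bW\bv\rangle$ has smaller $L_2$ increments than $2|\bv|_2\langle\boldsymbol\Xi,\bv\rangle$. So the Sudakov-Fernique inequality, applied conditionally on $(\bG,\bb)$, bounds the expectation in \eqref{eq:gauss} by the expectation on that event of
\begin{equation}\label{eq:aux}
\sup_{\bv\in\cK_n}\Big\{2\big\langle\bT\bv+|\proj_{\bM}^\perp\bv|_2\,\boldsymbol\Xi,\ \bv\big\rangle+\Theta_n(\bv;\bG)\Big\},
\end{equation}
up to a vanishing error. Here we used that $\E|\boldsymbol\Xi-\proj_{\bM}^\perp\boldsymbol\Xi|_2^2\le k/n$.

Take any sequence $(S_n,\bp_n)$, and pass to a subsequence on which $|\bp_n|_2\to\tau$. Let $\varphi\ge0$ be continuous and compactly supported, and put $\varphi_i=\varphi(\omega_i,\Xi_i)$. By Chebyshev's inequality, conditionally on the $\varphi_i$, the quantities
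\[
\av\varphi_ib_i,\qquad\Big(\av\varphi_i(b_i^2-\tau^2)\Big)_+,\qquad\Big(\av|b_i|^3-C_3\Big)_+
\]
tend to zero in probability. Along a further subsequence this holds almost surely for a countable dense family of $\varphi$, and the empirical law of $(\omega_i,\Xi_i)$ converges almost surely in $W_2$.

Fix such a realization, and let $\bv$ maximize \eqref{eq:aux}. The empirical laws of $(v_i,b_i,\omega_i,\Xi_i)$ are tight, and every limit point $(V,B,\omega,\Xi)$ satisfies \eqref{eq:adm}. Because $|v_i|\le L$, each term of \eqref{eq:aux} converges, along the corresponding subsequence, to its counterpart in \eqref{eq:SF}. So the limit superior of \eqref{eq:aux} is at most $\Lambda$. On our event \eqref{eq:aux} is bounded in $L_2$, and \eqref{eq:gauss} follows.

\paragraph{Step 3: all localized parts.}
Fix $\delta\in(0,1)$. Let $\bW^S$ agree with $\bW$ on $S^c\times S^c$ and with $\bW'$ elsewhere. It has the law of $\bW$ and is independent of $\bb$. On the event \eqref{eq:norms}, $\|\bW^S\|_\op\le3K_0$ and $|\bb|_2\le K_0$.

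Changing one entry $W_{ij}$, with $i\notin S$ and $j\in S$, changes $\E[\Val_{S,\bp}(\WG)\mid\bb]$ by at most $CL|p_j|n^{-3/2}$. The squares of these numbers sum to at most $CL^2/n$. Combine McDiarmid's inequality, \eqref{eq:gauss}, and Theorem \ref{thm:transfer} conditionally on $\bb$. We obtain $c=c(L,\delta)>0$ such that, for large $n$ and all $S,\bp$,
\begin{equation}\label{eq:exp}
\P\big(\Val_{S,\bp}(\bW^S)>\Lambda+\delta,\ \|\bW^S\|_\op\le3K_0,\ |\bb|_2\le K_0\big)\le e^{-cn}.
\end{equation}

For each $S$ there is a set of at most $(C/\delta)^{|S|}$ vectors such that every $\bp$ in the unit ball, supported on $S$, is within $\delta$ of one of them with no larger norm. It is obtained by rounding towards zero on a cubic lattice. If $\epsilon=\epsilon(L,\delta)$ is small, there are at most $e^{cn/2}$ pairs of a set $S$ with $|S|\le\epsilon n$ and such a vector. By \eqref{eq:exp}, with high probability $\Val_{S,\bp}(\bW^S)\le\Lambda+\delta$ for all these pairs.

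On $S^c$, the vector $(\bW-\bW^S)\bm^t$ involves only the coordinates of $\bm^t$ in $S$. Hence $\Def(\bG(\bW);\bW^S)\le C\epsilon$ on the event \eqref{eq:norms}. By \eqref{eq:stab}, after decreasing $\epsilon$, we have $\rho(\bG(\bW),\bG(\bW^S))\le\delta^2$ for all $|S|\le\epsilon n$. Decreasing $\epsilon$ further, we have for all $\bp$ in the unit ball supported on such a set
\[
|\langle\bp,\bW\bp\rangle|\le\delta,\qquad\Big\|\av U(\omega_i)p_i\Big\|\le C\sqrt\epsilon\le\delta,\qquad\av\theta(p_i,\omega_i)\le D|\bp|_2^2 .
\]
We conclude that, with high probability,
\begin{equation}\label{eq:split}
\Obj(\bv+\bp)\le\Lambda+C\delta
\end{equation}
whenever $\bv\in[-L,L]^n$ and $\bp$ have disjoint supports, $\bp$ has at most $\epsilon(L,\delta)n$ nonzero coordinates, and $|\bv+\bp|_2\le1$. The constant $C$ in \eqref{eq:split} does not depend on $L$ or $\delta$.

\paragraph{Step 4: choice of scale.}
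Let $L_1=1$ and $L_{j+1}=L_j+\epsilon(L_j,\delta)^{-1/2}$. With high probability, \eqref{eq:split} holds for $L=L_j$ and all $j\le\lceil\delta^{-2}\rceil$. Take any $\bv$ with $|\bv|_2\le1$. For one of these $j$, the part of $\bv$ on $\{i:L_j<|v_i|\le L_{j+1}\}$ has norm at most $\delta$. Deleting this part lowers $\Obj$ by at most $C\delta$. At most $\epsilon(L_j,\delta)n$ coordinates exceed $L_{j+1}$ in absolute value, so \eqref{eq:split} applies to what remains. Thus $\Obj(\bv)\le\Lambda+C\delta$, and we let $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{thm:exact}}

For $V=V_0(\omega)+V_1(\omega)\Xi$ and $\varsigma=\|\proj^\perp V\|_{L_2}$, we have
\begin{equation}\label{eq:value}
\E[\GA(V)V]=\E[\vG V_0]^\top\bK^{-1}\E[\vM V_0]+\varsigma\,\E[V_1],\qquad\varsigma^2=\|\proj^\perp V_0\|_{L_2}^2+\|V_1\|_{L_2}^2 .
\end{equation}

\paragraph{Part (i), Gaussian case.}
By approximation in $L_2$, we may assume that $V_0,V_1$ are bounded and Lipschitz, and that $V_1$ and $\proj^\perp V_0$ are nonzero. Put $\widehat V=V_1/\|V_1\|_{L_2}$, $\vartheta=\E\widehat V$ and $t_0=\|\proj^\perp V_0\|_{L_2}$. With the matrix $\widetilde\bW$ of Lemma \ref{lem:cond}, run the linear AMP
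\[
e_i^0=\frac{(\proj^\perp V_0)(\omega_i)}{t_0},\qquad\boldsymbol\zeta^{j+1}=\widetilde\bW\be^j-\vartheta\be^{j-1},\qquad e_i^{j+1}=\widehat V(\omega_i)\zeta_i^{j+1},
\]
where $\be^{-1}=0$. Apply Proposition \ref{prop:se} conditionally on the $\omega_i$. By induction, the $\boldsymbol\zeta^j$ converge empirically to independent standard Gaussians, independent of $\omega$. Therefore
\[
\langle\be^j,\be^l\rangle\to\mathbf 1\{j=l\},\qquad\langle\be^j,\widetilde\bW\be^l\rangle\to\vartheta\,\mathbf 1\{|j-l|=1\},\qquad\bM^\top\be^j/n\to0 .
\]
Let $t_j=t_0(\|V_1\|_{L_2}/\varsigma)^j$. Then $\sum_{j\ge1}t_j^2=\|V_1\|_{L_2}^2$ and $\vartheta\sum_{j\ge0}t_jt_{j+1}=\varsigma\,\E V_1$. Set
\[
v_i=V_0(\omega_i)+\sum_{j=1}^lt_je_i^j .
\]
Asymptotically, $\proj_{\bM}^\perp\bv$ equals $\sum_{j=0}^lt_j\be^j$. Let $n\to\infty$ and then $l\to\infty$. The empirical law of $(v_i,\omega_i)$ converges to $\Law(V,\omega)$ in $W_2$. By Lemma \ref{lem:cond} and \eqref{eq:value}, $\langle\bv,\bW\bv\rangle\to2\E[\GA(V)V]$. After clipping the coordinates and normalizing, we obtain (i) with $\bv\in[-L,L]^n$ for some $L=L(\delta)$.

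\paragraph{Part (i), general case.}
Let $\delta<1/2$. Apply Theorem \ref{thm:transfer} with $\cK_n=\{\bv\in[-L,L]^n:|\bv|_2=1\}$ and $\Theta_n=-(7/\delta)(d_{\mathrm{BL}}-\delta)_+$, where $d_{\mathrm{BL}}$ is the distance appearing in (i). By the Gaussian case, with high probability some $\bv\in\cK_n$ satisfies
\[
\langle\bv,\bW\bv\rangle+\Theta_n\ge2\E[\GA(V)V]-2\delta\ge-3.
\]
Theorem \ref{thm:transfer} with $\Theta_n=0$ shows that $\langle\bv,\bW\bv\rangle\le3$ on $\cK_n$ with high probability. So this $\bv$ has $d_{\mathrm{BL}}\le2\delta$, which proves (i).

\paragraph{Part (ii).}
Let $\Lambda=\sup_{\E[V^2]=1}\cS(V)$. Replacing $V$ by $\E[V\mid\omega]+\Var(V\mid\omega)^{1/2}\Xi$ preserves its norm and does not decrease $\cS$, by conditional Cauchy-Schwarz. So the lower bound follows from (i). Note here that weak convergence together with $|\bv|_2^2=\E[V^2]$ makes the $v_i^2$ uniformly integrable.

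For the upper bound, let $d_+=\sup d$. Apply Theorem \ref{thm:SF} with $D=d_+-\Lambda$ and
\[
\theta=(d-d_+)\min(v^2,A)+Dv^2\ \ge\ (d-\Lambda)v^2 .
\]
It suffices to show that the right side of \eqref{eq:SF} has nonpositive limit superior as $A\to\infty$. Given $(V,B,\tau)$, put $\varrho^2=\E[V^2]+\tau^2$. Let $V'$ be $V$ clipped to $[-\sqrt A,\sqrt A]$, and let $V_0=\E[V'\mid\omega]$ and $V_1=\Var(V'\mid\omega)^{1/2}$. As $A\to\infty$, $\|V-V'\|_{L_{3/2}}\to0$ uniformly in $V$, while $\GA(V)+B$ stays bounded in $L_3$. Given $\omega$, the variance of $\GA(V)+B$ is at most $\varrho^2-\|\proj V\|_{L_2}^2$, where $\proj=\mathrm{Id}-\proj^\perp$. So, up to an error which vanishes uniformly as $A\to\infty$, the objective in \eqref{eq:SF} is at most
\begin{align*}
&2\E[\vG V_0]^\top\bK^{-1}\E[\vM V_0]+2\big(\varrho^2-\|\proj V_0\|_{L_2}^2\big)^{1/2}\E V_1\\
&\qquad+\E[(d-d_+)(V_0^2+V_1^2)]+\Psi(\E[UV_0])+D\varrho^2 .
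\end{align*}
The event $E=\{d(\omega)>d_+-\delta\}$ has positive probability. Put the missing mass on it, by setting
\[
\widetilde V=V_0+\Big(V_1^2+(\varrho^2-\E[V'^2])\frac{\mathbf 1_E}{\P(E)}\Big)^{1/2}\Xi .
\]
Then $\E[\widetilde V^2]=\varrho^2$. By \eqref{eq:value}, the preceding bound is at most $\cS(\widetilde V)-\Lambda\varrho^2+\delta$. This is at most $\delta$, because $\cS$ is positively homogeneous of degree two. \qed

\section{Auxiliary proofs}\label{app:aux}

\subsection{Proof of Proposition \ref{prop:spiked}}\label{app:spiked}

By induction, the first argument of $\eta$ in $M_t$ has, jointly with $X$, the law of $\gamma_tX+\sqrt{\gamma_t}N$, and $\E[XM_t]=\E[M_t^2]=q_t>0$. Suppose $M_0,\dots,M_{t-1}$ are linearly independent. Then $G_t$ is nondegenerate given $(w,G_1,\dots,G_{t-1})$. Since $M_t$ is strictly increasing in $G_t$, it is not in their span. Hence $\bK\succ0$.

Weak convergence of the empirical law follows from Proposition \ref{prop:se} and Theorem \ref{thm:transfer}, with $\cK_n=\{0\}$ and $\Theta_n$ an empirical average of a bounded Lipschitz function.

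Let $\bar\bz^t$ be the first argument of $\eta$ in \eqref{eq:ideal}. It satisfies the recursion \eqref{eq:amp}, with $\langle\bx,\bar\bm^t\rangle$ and the Onsager coefficient replaced by their limits. If $|\bz^j-\bar\bz^j|_1\to0$ for all $j\le t$, then $|\bm^j-\bar\bm^j|_2\to0$ for these $j$, and the empirical coefficients converge. Since $\mathsf n(\bW)$ is bounded in probability, $|\bz^{t+1}-\bar\bz^{t+1}|_1\to0$ as well.

As $\eta$ is Lipschitz in both arguments, $\|M_k-M\|_{L_2}\to0$. It remains to show that
\[
\varrho_k=\E[M_{k-1}M_k]/\sqrt{q_{k-1}q_k}
\]
tends to one. This number is the correlation of $G_k$ and $G_{k+1}$. Expand $M$ in Hermite polynomials of $G_k/\sqrt{q_{k-1}}$, conditionally on $w$. This gives $\varrho_{k+1}=F(\varrho_k)+o_k(1)$, where
\[
F(\varrho)=\sum_{j\ge0}c_j\varrho^j,\qquad c_j\ge0,\qquad\sum_jc_j=1,\qquad\sum_jjc_j=\lambda^2\E[s^2]\le1 .
\]
Since $\eta$ is bounded and nonconstant, $c_j>0$ for some $j\ge2$. For such $j$ and $-1\le\varrho<1$ we have $1-\varrho^j<j(1-\varrho)$. So $F(\varrho)>\varrho$ on $[-1,1)$. Take a subsequence on which $\varrho_{k+1}\to\varrho_-=\liminf\varrho_k$ and $\varrho_k\to\varrho'\ge\varrho_-$. Then $F(\varrho')=\varrho_-\le\varrho'$, which forces $\varrho'=\varrho_-=1$. \qed

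\subsection{Proof of Theorem \ref{thm:main}(ii) and (iii)}

\paragraph{Part (ii).}
By \eqref{eq:amp} and \eqref{eq:grad},
\[
n\nabla\cF(\bm^k)=\sh(\bm^k,\Gamma(\bm^k))-\sh(\bm^k,\gamma_k)+\lambda\bY(\bm^{k-1}-\bm^k)+\lambda^2\big(\bar\sigma\bm^k-\widehat{\mathsf b}_{k-1}\bm^{k-2}\big).
\]
We have $|\partial_\gamma\sh|=|m+\kappa/2|\le2$, and both $\bar\sigma$ and $\widehat{\mathsf b}_{k-1}$ tend to $\E s$. By Proposition \ref{prop:spiked}, $\plimsup_n|n\nabla\cF(\bm^k)|_2\to0$ as $k\to\infty$.

Let $c=c_*/2$. For small $\epsilon$ and large $k$, with high probability $\bH\succeq c\mathbf I$ on the convex set $\cB_k(\epsilon)$ and $|n\nabla\cF(\bm^k)|_2\le c\epsilon/4$. The lower semicontinuous extension of $\cF$ to the closure of $\cB_k(\epsilon)$ then has a minimizer $\bu_*$ with $|\bu_*-\bm^k|_2\le\epsilon/2$. By convexity, $\cF$ is nonincreasing on the segment from $\bm^k$ to $\bu_*$. If a coordinate of $\bu_*$ were an endpoint of $I$, then by \eqref{eq:grad} the derivative along this segment would tend to $+\infty$. So $\bu_*$ is an interior point, hence stationary. Strong convexity gives uniqueness.

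\paragraph{Part (iii).}
By \eqref{eq:hess}, $\bH(\bu)+\lambda\bW$ depends only on $\bu$ and $\bx$. Apply Theorem \ref{thm:transfer} with $\cK_n=[-1,1]^n$ and
\[
\lambda\Theta_n(\bv;\bG)=\sup_{\bu\in I^n}\Big\{c|\bv|_2^2-\langle\bv,(\bH(\bu)+\lambda\bW)\bv\rangle-A\big(|\bu-\bar\bm^k|_2-2\epsilon\big)_+\Big\}.
\]
This function is bounded above by \eqref{eq:hess}, and bounded below by taking a constant vector $\bu$. It has the required continuity in $\bG$, because $f_k$ is bounded and Lipschitz.

By part (i), we may take $\epsilon$ small and $k$ large so that, for Gaussian noise, $\bH\succeq c\mathbf I$ on $\cB_k(4\epsilon)$ with high probability. Take $A$ so large that, when $\|\WG\|_\op\le3$, every $\bu$ with $|\bu-\bar\bm^k|_2>3\epsilon$ gives a negative total value. Then $\Val(\WG)=0$ with high probability. Hence $\Val(\bW)\to0$ in probability. With high probability the penalty vanishes on $\cB_k(\epsilon)$, which proves (iii). \qed

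\subsection{Proof of Proposition \ref{prop:fail}}

\paragraph{Part (i).}
Fix $T>0$. If \eqref{eq:tail} fails, then $\limsup_nn^2\P(|\xi|>T\sqrt n)>0$. So along a subsequence, with probability bounded below, $|W_{ij}|>T$ for some $i<j$. Obtain $\bu$ from $\bm^k$ by moving coordinates $i$ and $j$ to a fixed point of $I$. For large $n$ we have $\bu\in\cB_k(\epsilon)$, and $1/\sigma_i,1/\sigma_j$ are bounded independently of $T$. Also $\max_l|W_{ll}|\to0$ in probability. By \eqref{eq:hess}, the principal submatrix of $\bH(\bu)$ on $\{i,j\}$ has an eigenvalue at most $C'-\lambda T$, with $C'$ independent of $T$. Now take $T$ large.

\paragraph{Part (ii).}
Let $S_j$ be the set of vertices at graph distance $j$ from vertex $1$. Fix $l\ge1$ with $(np_n)^l=o(n)$. By Chebyshev's inequality during a breadth-first exploration, $|S_{j+1}|/(np_n|S_j|)\to1$ in probability for $j<l$. So $S=S_0\cup\dots\cup S_l$ has $o(n)$ vertices. Obtain $\bu$ from $\bm^k$ by setting its coordinates in $S$ to zero. Then $\bu\in\cB_k(\epsilon)$ with high probability. The Euclidean unit vector
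\[
\bv=\frac1{\sqrt{l+1}}\sum_{j=0}^l\frac{\mathbf 1_{S_j}}{\sqrt{|S_j|}}
\]
satisfies $\bv^\top\bH(\bu)\bv=1+\lambda^2(1-Q(\bu))-\lambda\bv^\top\bY\bv$. By \eqref{eq:Z2stable}, for large $k$ the first two terms sum, with high probability, to at most a constant less than $2$.

If $p_n\to0$, take $l=1$. The edges at vertex $1$ contribute a term tending to $1$ to $\bv^\top\bY\bv$. The noise within $S_1$ is independent of $S_1$ given $\bx$, and contributes a centered term of variance $O(1/n)$. The spike within $S_1$ contributes a nonnegative term. So the Hessian form is negative when $\lambda\ge2$.

If $np_n=n^{o(1)}$, any fixed $l$ is allowed. Each vertex of $S_{j+1}$ has a neighbor in $S_j$, so
\[
\bv^\top\bY\bv\ge\frac1{\sqrt{np_n(1-p_n)}}\Big(\frac2{l+1}\sum_{j<l}\sqrt{|S_{j+1}|/|S_j|}-p_n|S|\Big)\to\frac{2l}{l+1}.
\]
For $\lambda>1$ and large $l$, the Hessian form is again negative. \qed

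\end{document}
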